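\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\hyp}{\mathbb H^3_{-\kappa^2}}
\newcommand{\cH}{\mathcal H}
\newcommand{\bX}{\mathbf X}
\newcommand{\bN}{\mathbf N}
\newcommand{\bL}{\mathbf L}
\newcommand{\bW}{\mathbf W}
\newcommand{\bU}{\mathbf U}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A short proof of Wang-Yau's generalization of the Liu-Yau inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Yau \cite{wy} associated a future-directed energy-momentum
vector with a sphere bounding an initial data set, allowing negative
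Gaussian curvature. We give a short proof of their theorem which never
leaves the compact data set. It uses a regularized Jang equation with
one fixed parameter, one linear boundary value problem for the Dirac
operator, and the completion of a square. The time-like weight in the
theorem is obtained by an explicit formula. The same boundary inequality
also yields the theorem for the weight originally constructed by Wang
and Yau, without solving a Dirac equation on a noncompact manifold.
\end{abstract}

\section{Introduction}

Let $(\Omega,g,p)$ be a compact {\it initial data set}. By this we mean
a smooth compact Riemannian three-manifold with boundary, together with a
symmetric two-tensor $p$, for which
\[
\mu=\tfrac12\big(R-|p|^2+(\tr p)^2\big),\qquad J=\dv\big(p-(\tr p)g\big)
\]
satisfy the dominant energy condition $\mu\geq|J|$. Here $R$ is the
scalar curvature. Let $\Sigma=\partial\Omega$ be a two-sphere, with
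Gaussian curvature $K$ and outward mean curvature $H$.

If $K>-\kappa^2$ for some $\kappa>0$, then Pogorelov's theorem \cite{po}
provides an isometric embedding, unique up to isometries,
\[
\bX:\Sigma\to\hyp=\{x\in\R^{3,1}: x\cdot x=-\kappa^{-2},\ x^0>0\}.
\]
Let $\bN$ be its outward unit normal in $\hyp$ and $H_0$ its mean
curvature. The product of the principal curvatures is $K+\kappa^2>0$, so
the image is convex and $H_0>0$. Throughout, the zero vector counts as
future-directed non-space-like.

Extending the inequalities of Shi-Tam \cite{st1} and Liu-Yau \cite{ly},
Wang and Yau proved the following \cite[Theorem 1.3]{wy}:

\begin{thm}\label{wy}
Let $(\Omega,g,p)$ be a compact initial data set whose boundary is a
two-sphere $\Sigma$ with $K>-\kappa^2$ and $H>|\tr_\Sigma p|$. Put
$\cH=\sqrt{H^2-(\tr_\Sigma p)^2}$. There is a future-directed time-like
function $\bW^0:\Sigma\to\R^{3,1}$, determined by $\cH$ and $\bX$ alone,
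for which $\int_\Sigma(H_0-\cH)\bW^0$ is future-directed non-space-like.
\end{thm}

Their proof deforms $g$ by Jang's equation and attaches an
asymptotically hyperbolic exterior, built from a nonlinear parabolic
equation. It then proves a positive mass theorem for the resulting
Lipschitz metric, and carries the conclusion back to $\Sigma$ along a
second parabolic equation, which defines $\bW^0$.

In this article we prove Theorem \ref{wy} with no exterior, no parabolic
equation and no limiting process. Consider the future-directed null
vectors
\[
\bL^\pm=\tfrac12(\kappa\bX\pm\bN).
\]
We prove:

\begin{thm}\label{main}
Theorem \ref{wy} holds with
\begin{equation}\label{weight}
\bW^0=\bL^++\frac{H_0+2\kappa}{\cH+2\kappa}\,\bL^-.
\end{equation}
\end{thm}

The Riemannian version, \cite[Theorem 1.4]{wy}, comes out of the same
argument:

\begin{thm}\label{rie}
Let $(\Omega,g)$ be a compact three-manifold with $R\geq-6\kappa^2$,
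whose boundary is a two-sphere $\Sigma$ with $K>-\kappa^2$ and $H>0$.
Put $\cH=H$ and define $\bW^0$ by (\ref{weight}). Then $\bW^0$ is
future-directed time-like and $\int_\Sigma(H_0-\cH)\bW^0$ is
future-directed non-space-like.
\end{thm}

The function (\ref{weight}) differs from the one constructed in
\cite{wy}. For instance, it need not approach a constant vector as
$\kappa\to0$. Although Theorem \ref{wy} does not ask for a particular
weight, our method gives the original one as well:

\begin{thm}\label{orig}
Theorems \ref{main} and \ref{rie} remain true when (\ref{weight}) is
replaced by the weight of Wang and Yau, namely the value at $r=0$ of the
solution of (\ref{eqW}).
\end{thm}

We now describe the earlier work on which we draw. Shi and Tam
\cite{st2} and Kwong \cite{kw} found more explicit weights, still by way
of the exterior and the positive mass theorem of \cite{wy}. The idea of
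running Witten's argument \cite{wi} on the compact manifold, prescribing
half of the spinor on the boundary and eliminating the other half by
completing a square, is taken from Hijazi and Montiel \cite{hm}. Its
hyperbolic versions, due to Hijazi, Montiel and Raulot \cite{hmr1} and to
Barbosa, de Lima and Gir\~ao \cite{blg}, are the closest precedents for
Theorem \ref{rie}. In \cite{hmr1}, two boundary value problems on a
doubled spinor bundle show that $\int_\Sigma H^{-1}(H_0^2-H^2)\bX$ is
future-directed non-space-like when $R\geq-6\kappa^2$. This already gives
the Riemannian version with an explicit weight. The single boundary value
problem that we use appears, with a constant potential, in \cite{blg} and
in B\"ar's paper \cite{ba}.

For general $p$ there is the further difficulty that solutions of Jang's
equation may blow up at apparent horizons. The Euclidean comparison
theorem in \cite{hmr2} assumes that there are none, and Raulot \cite{ra}
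deals with them by working on the complete limiting Jang graph. Brendle
and Wang \cite{bw} work with the regularized equation instead. So does
Chow \cite{ch}, who absorbs the regularization error into a potential for
the Dirac operator. He then attaches an exterior and lets the
regularization parameter tend to zero to obtain the Liu-Yau inequality.
Our Proposition \ref{jang} is a variant of \cite[Lemmas 2.2 and 2.3]{ch}.

What we add is the observation that, in Theorem \ref{wy}, one potential
can do two jobs. If it equals $\kappa$ on $\Sigma$, it produces the
boundary operator of hyperbolic space, and it also absorbs the whole
regularization error for a fixed value of the parameter. For Theorem
\ref{orig} we add a linear heat equation for spinors (Lemma
\ref{transport}), which takes the place of the positive mass theorem. We
have not found this lemma in the literature.

In \S2 we deform the metric by the regularized Jang equation, and in \S3
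we derive an inequality for spinors on $\Sigma$. In \S4 we evaluate it on
Killing spinors, which completes the proofs of Theorems \ref{wy},
\ref{main} and \ref{rie}. Only Theorem \ref{orig} requires \S5. No result
of \cite{wy} is used.

\section{The regularized Jang equation}

Given a function $f$ on $(\Omega,g,p)$, set
\[
\bar g=g+df\otimes df,\qquad w=\sqrt{1+|\nabla f|^2},\qquad
v=\frac{\nabla f}{w},\qquad h=\frac{\nabla^2f}{w}.
\]
Let $\theta=\tr_{\bar g}(h-p)$, and let $q$ be the vector field
$\bar g$-dual to $(h-p)(v,\cdot)$. We quote two standard facts, both of
which go back to Schoen and Yau \cite{sy}.

The first is a pointwise identity for the scalar curvature of $\bar g$,
valid for every $f$ (\cite[Identity 9]{bk} with warping factor $1$):
\begin{equation}\label{sy}
\begin{split}
\bar R={}&2\big(\mu-J(v)\big)+|h-p|^2_{\bar g}+2|q|^2_{\bar g}
-2\dv_{\bar g}q\\
&+\theta^2+2\theta\tr_gp+2v(\theta).
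\end{split}
\end{equation}

The second is that if $H>|\tr_{\partial\Omega}p|$, then for every
$\tau>0$ the problem
\begin{equation}\label{reg}
\theta=\tau f\ \text{ in }\Omega,\qquad f=0\ \text{ on }\partial\Omega
\end{equation}
has a solution which is smooth up to the boundary (\cite[Lemma 2.2]{ei},
\cite[Theorem 3.1]{aem}). For fixed $\tau$ this is an application of the
continuity method, and the necessary $C^1$ estimate comes from the
maximum principle. Indeed, $\tau|f|\leq\max|\tr p|$; large multiples of
$\pm\operatorname{dist}(\cdot,\partial\Omega)$ are barriers near the
boundary; and the differentiated equation bounds $\tau|\nabla f|$ at an
interior maximum of $|\nabla f|$. Apparent horizons play no role.

\begin{pro}\label{jang}
Let $(\Omega,g,p)$ be a compact initial data set with
$H>|\tr_{\partial\Omega}p|$, and let $\kappa>0$. There are a metric
$\bar g$ inducing the same boundary metric as $g$, a vector field $q$,
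and a smooth function $m>0$ equal to $\kappa$ on $\partial\Omega$, such
that
\begin{align}
\bar R+3m^2-4|dm|_{\bar g}&\geq|q|_{\bar g}^2-2\dv_{\bar g}q
&&\text{in }\Omega,\label{bulk}\\
\bar H-\bar g(q,\bar\nu)&\geq\sqrt{H^2-(\tr_{\partial\Omega}p)^2}
&&\text{on }\partial\Omega.\label{bdry}
\end{align}
Here $\bar\nu$ and $\bar H$ are the outward unit normal and the mean
curvature for $\bar g$.
\end{pro}

\begin{proof}
Fix $\tau>0$ with $\tau\max|\tr_gp|\leq\kappa^3$, solve (\ref{reg}), and
put
\[
m=\kappa\cosh\kappa f.
\]
We have $|v|_g<1$ and $v(\theta)=\tau|\nabla f|^2/w\geq0$. Hence
(\ref{sy}) and the dominant energy condition give
$\bar R\geq|q|_{\bar g}^2-2\dv_{\bar g}q-2\kappa^3|f|$. Since
$|df|_{\bar g}<1$, with $s=|\sinh\kappa f|$ we have
\[
3m^2-4|dm|_{\bar g}\geq\kappa^2(3+3s^2-4s)\geq2\kappa^2s\geq2\kappa^3|f|.
\]
This proves (\ref{bulk}).

The boundary computation is the one in \cite{ya, ly}. Write
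$P=\tr_{\partial\Omega}p$ and $\nabla f=c\nu$ on $\partial\Omega$, where
$\nu$ is the outward unit normal for $g$. Then $w^2=1+c^2$,
$\bar\nu=\nu/w$, $v=c\bar\nu$ and $\tr_{\partial\Omega}h=cH/w$. The
Levi-Civita connections are related by $\bar\nabla=\nabla+h\otimes v$, so
$\bar H=wH-c\tr_{\partial\Omega}h=H/w$. As $\theta=0$ on the boundary,
\[
\bar g(q,\bar\nu)=c\,(h-p)(\bar\nu,\bar\nu)=c\,(P-cH/w).
\]
Thus $\bar H-\bar g(q,\bar\nu)=wH-cP$. This is positive, and its square
is $H^2-P^2+(cH-wP)^2$.
\end{proof}

\section{Lichnerowicz formula and the boundary inequality}

\subsection{The boundary functional}

An oriented three-manifold is spin. Its spinors have two complex
components, and we take Clifford multiplication to be skew-Hermitian,
with $e_j\cdot e_j\cdot=-1$ and $e_1\cdot e_2\cdot e_3\cdot=1$ in an
oriented orthonormal frame. Let $D$ be the Dirac operator. A spinor
$\psi$ determines a real vector field $Y_\psi$ by
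$\langle Y_\psi,Z\rangle=\langle-iZ\cdot\psi,\psi\rangle$, and
\begin{equation}\label{current}
|Y_\psi|=|\psi|^2,\qquad \dv Y_\psi=2\re\langle-iD\psi,\psi\rangle.
\end{equation}

Along a closed surface $\Sigma$ with unit normal $\nu=e_3$ and mean
curvature $H$, put
\begin{equation}\label{dirac}
\epsilon=-i\nu\cdot\,,\qquad
D^\Sigma=\tfrac12H+\sum_{a=1}^2\nu\cdot e_a\cdot\nabla_{e_a}.
\end{equation}
With the Clifford multiplication $Z\mapsto\nu\cdot Z\cdot$, the
restricted bundle is the intrinsic spinor bundle $S$ of $\Sigma$,
$\epsilon$ is its chirality operator and $D^\Sigma$ is its Dirac operator
(see \cite[\S2]{hmr2}). A sphere has only one spin structure, so there
these objects depend only on the metric and the orientation. We write
$\psi=\psi_++\psi_-$ according to the $\pm1$ eigenbundles $S^\pm$ of
$\epsilon$. The operator $D^\Sigma$ is self-adjoint and interchanges
$S^+$ and $S^-$, and
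\[
\langle Y_\psi,\nu\rangle=\langle\epsilon\psi,\psi\rangle
=|\psi_+|^2-|\psi_-|^2.
\]
On a compact manifold $\Omega$ with outward normal $\nu$, the
Lichnerowicz formula reads
\begin{equation}\label{lich}
\int_{\partial\Omega}\big\langle(D^\Sigma-\tfrac12H)\psi,\psi\big\rangle
=\int_\Omega|\nabla\psi|^2+\tfrac14R|\psi|^2-|D\psi|^2.
\end{equation}

\begin{dfn}
For a positive function $\cH$ on $\Sigma$ and a section $\eta$ of $S^+$,
let
\[
B_\cH=D^\Sigma+\kappa\epsilon-\tfrac12\cH,\qquad
E_\cH(\eta)=\int_\Sigma\frac{4|D^\Sigma\eta|^2}{\cH+2\kappa}
-(\cH-2\kappa)|\eta|^2.
\]
\end{dfn}

For any spinor $\psi$ on $\Sigma$ we have
\[
2\int_\Sigma\langle B_\cH\psi,\psi\rangle
=\int_\Sigma4\re\langle D^\Sigma\psi_+,\psi_-\rangle
-(\cH-2\kappa)|\psi_+|^2-(\cH+2\kappa)|\psi_-|^2
\]
and $(B_\cH\psi)_-=D^\Sigma\psi_+-\frac12(\cH+2\kappa)\psi_-$. Completing
the square in $\psi_-$ gives
\begin{equation}\label{square}
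E_\cH(\psi_+)=2\int_\Sigma\langle B_\cH\psi,\psi\rangle
+\int_\Sigma\frac{4|(B_\cH\psi)_-|^2}{\cH+2\kappa}.
\end{equation}

\subsection{Positivity of the boundary functional}

\begin{lem}\label{bvp}
Let $\Omega$ be a compact oriented Riemannian three-manifold, and let
$m>0$ be a smooth function equal to $\kappa$ on $\partial\Omega$. For
every smooth section $\eta$ of $S^+$ over $\partial\Omega$ there is a
smooth spinor $\psi$ with
\begin{equation}\label{eqpsi}
D\psi=\tfrac32im\psi\ \text{ in }\Omega,\qquad
\psi_+=\eta\ \text{ on }\partial\Omega.
\end{equation}
It satisfies
\begin{equation}\label{est}
\int_{\partial\Omega}\langle B_H\psi,\psi\rangle\geq
\int_\Omega|\nabla\psi|^2+\tfrac14\big(R+3m^2-4|dm|\big)|\psi|^2.
\end{equation}
\end{lem}

\begin{proof}
The conditions $\psi_+=0$ and $\psi_-=0$ are elliptic for $D$ and adjoint
to each other \cite[\S7, Example 7.26]{bb}. Thus $D-\frac32im$ with the
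condition $\psi_+=0$ is Fredholm from $W^{1,2}$ to $L^2$, smooth data
give smooth solutions, and the cokernel is the kernel of $D+\frac32im$
with the condition $\psi_-=0$. If $D\psi=\pm\frac32im\psi$, then
$\dv Y_\psi=\pm3m|\psi|^2$ by (\ref{current}), and so
\[
\int_{\partial\Omega}|\psi_+|^2-|\psi_-|^2=\pm3\int_\Omega m|\psi|^2.
\]
Hence both kernels vanish, and (\ref{eqpsi}) is solvable. The solution
satisfies
\[
\kappa\int_{\partial\Omega}\langle\epsilon\psi,\psi\rangle
=\int_\Omega\dv(mY_\psi)\geq\int_\Omega\big(3m^2-|dm|\big)|\psi|^2.
\]
Add this to (\ref{lich}) and use $|D\psi|^2=\frac94m^2|\psi|^2$.
\end{proof}

\begin{pro}\label{pos}
Under the assumptions of Theorem \ref{main} or Theorem \ref{rie},
$E_\cH(\eta)\geq0$ for every smooth section $\eta$ of $S^+$ over
$\Sigma$.
\end{pro}

\begin{proof}
We may assume that $\Omega$ is oriented compatibly with $\Sigma$. If it
is not orientable, we argue on the orientable double cover, whose
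boundary consists of two copies of $\Sigma$, and extend $\eta$ by zero to
the oppositely oriented copy. By (\ref{square}), it suffices to find
$\psi$ with $\psi_+=\eta$ and
$\int_{\partial\Omega}\langle B_\cH\psi,\psi\rangle\geq0$.

In the Riemannian case, apply Lemma \ref{bvp} with $m=\kappa$. Since
$|\nabla\psi|^2\geq\frac13|D\psi|^2=\frac34\kappa^2|\psi|^2$, the
integrand on the right of (\ref{est}) is at least
$\frac14(R+6\kappa^2)|\psi|^2\geq0$.

In the general case, apply Lemma \ref{bvp} to the metric $\bar g$ and the
function $m$ of Proposition \ref{jang}. All quantities now refer to
$\bar g$. By (\ref{bulk}), the integrand on the right of (\ref{est}) is
at least
\[
|\nabla\psi|^2+\tfrac14\big(|q|^2-2\dv q\big)|\psi|^2
=\big|\nabla\psi+\tfrac12q\otimes\psi\big|^2
-\tfrac12\dv\big(|\psi|^2q\big).
\]
Since $B_\cH=B_{\bar H}+\frac12(\bar H-\cH)$, the divergence theorem and
(\ref{bdry}) give
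\[
\int_{\partial\Omega}\langle B_\cH\psi,\psi\rangle\geq
\frac12\int_{\partial\Omega}
\big(\bar H-\bar g(q,\bar\nu)-\cH\big)|\psi|^2\geq0.\qedhere
\]
\end{proof}

\section{Killing spinors and the mass expression}

\subsection{The boundary functional of a Killing spinor}

The connection
\begin{equation}\label{killing}
\wh\nabla_Z=\nabla_Z+\tfrac i2\kappa Z\cdot
\end{equation}
is flat on $\hyp$. Its parallel sections, the Killing spinors, can
therefore be prescribed arbitrarily at one point \cite{bm}.

\begin{pro}\label{mass}
Let $\Sigma$ be a convex sphere in $\hyp$ and $\cH$ any positive function
on it, and define $\bW^0$ by (\ref{weight}). For every future-directed
null vector $\zeta$ there is a Killing spinor $\phi$ with
\[
E_\cH(\phi_+)=-\zeta\cdot\int_\Sigma(H_0-\cH)\bW^0.
\]
\end{pro}

\begin{proof}
Let $\phi$ be a nonzero Killing spinor, and write $V=|\phi|^2$ and
$Y=Y_\phi$. The equation $\wh\nabla\phi=0$ gives $\nabla V=\kappa Y$ and
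$\nabla_ZY=\kappa VZ$. The derivative of $Y$ as a map into $\R^{3,1}$ is
then $\kappa VZ+\kappa^2\langle Y,Z\rangle\bX$, where $\bX$ is the
position vector of $\hyp$. Hence
\[
\zeta=\kappa V\bX-Y
\]
is constant. It is future-directed and null because $|Y|=V$. At any one
point, $\phi\mapsto Y_\phi$ is the Hopf map onto the tangent space, so
every future-directed null vector arises in this way. Along $\Sigma$ we
have $-\zeta\cdot\kappa\bX=|\phi_+|^2+|\phi_-|^2$ and
$-\zeta\cdot\bN=|\phi_+|^2-|\phi_-|^2$, that is,
\[
|\phi_\pm|^2=-\zeta\cdot\bL^\pm.
\]

By (\ref{dirac}), $D^\Sigma\phi=\frac12H_0\phi-\kappa\epsilon\phi$, so
$B_\cH\phi=\frac12(H_0-\cH)\phi$. Now (\ref{square}) becomes
\[
\begin{split}
E_\cH(\phi_+)&=\int_\Sigma(H_0-\cH)|\phi|^2
+\frac{(H_0-\cH)^2}{\cH+2\kappa}|\phi_-|^2\\
&=\int_\Sigma(H_0-\cH)
\Big(|\phi_+|^2+\frac{H_0+2\kappa}{\cH+2\kappa}|\phi_-|^2\Big).\qedhere
\end{split}
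\]
\end{proof}

\subsection{Proofs of Theorems \ref{wy}, \ref{main} and \ref{rie}}

The function (\ref{weight}) is determined by $\cH$ and the embedding. It
is a positive combination of two independent future-directed null
vectors, so it is future-directed time-like. By Propositions \ref{pos}
and \ref{mass},
\[
\zeta\cdot\int_\Sigma(H_0-\cH)\bW^0\leq0
\]
for every future-directed null vector $\zeta$. This says precisely that
the integral is future-directed non-space-like. \qed

\section{The weight of Wang and Yau}

This section proves Theorem \ref{orig}. We move the inequality
$E_\cH\geq0$ outward to a parallel surface, apply Proposition \ref{mass}
there, and move the resulting weight back to $\Sigma$. Lemma \ref{u} and
formula (\ref{mono}) are due to Wang and Yau, following \cite{bt, st1}.
We include their proofs.

\subsection{The foliation}

The outer parallel surfaces $\Sigma_r$ of $\Sigma=\Sigma_0$ in $\hyp$
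have position vectors and normals
\begin{equation}\label{par}
\kappa\bX_r=e^{\kappa r}\bL^++e^{-\kappa r}\bL^-,\qquad
\bN_r=\partial_r\bX_r=e^{\kappa r}\bL^+-e^{-\kappa r}\bL^-.
\end{equation}
Let $g_r$, $dA$, $\Delta$, $H_0$ and $\sigma$ denote the metric, area
element, Laplacian, mean curvature and product of the principal
curvatures of $\Sigma_r$. The principal curvatures solve
$\lambda'=\kappa^2-\lambda^2$, so they remain positive and equal
$\kappa+O(e^{-2\kappa r})$.

Wang and Yau first solve
\begin{equation}\label{equ}
H_0\,\partial_ru=u^2\Delta u+(\sigma+2\kappa^2)(u-u^3),\qquad
u|_{r=0}=H_0/\cH,
\end{equation}
and extend $\cH$ to $r>0$ by $\cH=H_0/u$. Up to a constant factor, their
weight is the value at $r=0$ of the solution of
\begin{equation}\label{eqW}
\mathcal L\bW:=\cH\,\partial_r\bW+\Delta\bW-2\kappa^2\bW=0,\qquad
\lim_{r\to\infty}e^{-\kappa r}\bW=\bL^+,
\end{equation}
where the limit is uniform. We will see that this solution exists and is
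unique.

\begin{lem}\label{u}
The solution of (\ref{equ}) exists for all $r\geq0$, lies between two
positive constants, and satisfies $u-1=O(e^{-3\kappa r})$.
\end{lem}

\begin{proof}
Constants $\geq1$ are supersolutions, and positive constants $\leq1$ are
subsolutions. This bounds $u$ above and below. The equation is thus
uniformly parabolic on finite intervals, and standard parabolic estimates
give existence for all $r$. Put $y=1-u^{-2}$ and
$b=2(\sigma+2\kappa^2)/H_0=3\kappa+O(e^{-2\kappa r})$. Then
$\partial_ry\leq-by$ at a spatial maximum of $y$, and
$\partial_ry\geq-by$ at a spatial minimum. Hence $y=O(e^{-3\kappa r})$.
\end{proof}

In the metric $u^2dr^2+g_r$, the leaves have mean curvature $\cH$,
Gaussian curvature $\sigma-\kappa^2$, and principal curvatures with
product $\sigma/u^2$. If $R$ is the scalar curvature of this metric, the
variation formula for the mean curvature and the Gauss equation give
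\begin{equation}\label{var}
\partial_r(\cH\,dA)=\big(-\Delta u+(\sigma-\kappa^2-\tfrac12R)u
+\sigma u^{-1}\big)dA.
\end{equation}
For the hyperbolic metric this reads
$\partial_r(H_0\,dA)=2(\sigma+\kappa^2)dA$. Substituting $\cH=H_0/u$ in
(\ref{var}), we see that (\ref{equ}) is equivalent to $R=-6\kappa^2$.
Subtracting the two formulas gives
\[
\partial_r\big((H_0-\cH)dA\big)
=\big((\Delta-2\kappa^2)(u-1)-\sigma u^{-1}(u-1)^2\big)dA.
\]
Since $H_0-\cH=(u-1)\cH$, every function $W\geq0$ with $\mathcal LW=0$
satisfies
\begin{equation}\label{mono}
\frac d{dr}\int_{\Sigma_r}(H_0-\cH)W
=-\int_{\Sigma_r}\sigma u^{-1}(u-1)^2W\leq0.
\end{equation}

\subsection{A monotonicity formula for spinors}

\begin{lem}\label{transport}
If $E_\cH\geq0$ on $\Sigma_0$, then $E_\cH\geq0$ on $\Sigma_\rho$ for
every $\rho>0$.
\end{lem}

\begin{proof}
We work on $M=\Sigma\times[0,\rho]$ with the metric $u^2dr^2+g_r$, and
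put $\nu=u^{-1}\partial_r$ and $B=B_\cH$. Define $\wh\nabla$ by
(\ref{killing}) and let $\wh D=D-\frac32i\kappa$. By (\ref{dirac}) and
(\ref{current}), every spinor satisfies
\begin{gather*}
B\psi=\wh\nabla_\nu\psi+\nu\cdot\wh D\psi,\\
|\wh\nabla\psi|^2-|\wh D\psi|^2=|\nabla\psi|^2-|D\psi|^2
-\tfrac32\kappa^2|\psi|^2+\kappa\dv Y_\psi.
\end{gather*}
As $R=-6\kappa^2$, the second identity and (\ref{lich}) give
\begin{equation}\label{collar}
\int_{\Sigma_\rho}\langle B\psi,\psi\rangle
-\int_{\Sigma_0}\langle B\psi,\psi\rangle
=\int_M|\wh\nabla\psi|^2-|\wh D\psi|^2.
\end{equation}

Given a section $\eta$ of $S^+$ over $\Sigma_\rho$, we solve
\begin{equation}\label{heat}
(B\psi)_-=0,\qquad(\wh\nabla_\nu\psi)_+=(B\psi)_+,\qquad
\psi_+|_{\Sigma_\rho}=\eta.
\end{equation}
The first equation says that $\psi_-=2(\cH+2\kappa)^{-1}D^\Sigma\psi_+$.
The term $(\nabla_\nu\psi_-)_+=-\frac12(\nabla_\nu\epsilon)\psi_-$
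contains no derivative of $\psi_-$. So the second equation takes the form
\[
(\nabla_{\partial_r}\psi_+)_+=\frac{2u}{\cH+2\kappa}(D^\Sigma)^2\psi_+
+\text{tangential terms of order at most one}.
\]
This is a linear heat equation in the direction of decreasing $r$, and
therefore (\ref{heat}) has a smooth solution on $M$.

For this solution,
$\nu\cdot\wh D\psi=B\psi-\wh\nabla_\nu\psi=-(\wh\nabla_\nu\psi)_-$. Hence
$|\wh D\psi|\leq|\wh\nabla\psi|$, and (\ref{collar}) is nonnegative. By
(\ref{square}), $E_\cH(\psi_+)=2\int_{\Sigma_r}\langle B\psi,\psi\rangle$
on every leaf. Thus $E_\cH(\eta)\geq E_\cH(\psi_+|_{\Sigma_0})\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{orig}}

For $\rho>0$, let $\bU_\rho$ solve $\mathcal L\bU_\rho=0$ on $[0,\rho]$,
with value at $r=\rho$ equal to the weight (\ref{weight}) of
$(\Sigma_\rho,\cH)$. This is again a heat equation in the direction of
decreasing $r$. Let $\zeta$ be future-directed and null. The maximum
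principle gives $-\zeta\cdot\bU_\rho\geq0$. By (\ref{mono}), and then by
Proposition \ref{pos}, Lemma \ref{transport} and Proposition \ref{mass},
\begin{equation}\label{finite}
-\zeta\cdot\int_{\Sigma_0}(H_0-\cH)\bU_\rho\geq
-\zeta\cdot\int_{\Sigma_\rho}(H_0-\cH)\bU_\rho\geq0.
\end{equation}

It remains to let $\rho\to\infty$. We have
$\Delta\bX_r=2\kappa^2\bX_r-H_0\bN_r$, so (\ref{par}) and Lemma \ref{u}
give
\[
\mathcal L(\kappa\bX_r)=\kappa(\cH-H_0)\bN_r=O(e^{-2\kappa r}),\qquad
\bU_\rho|_{r=\rho}-\kappa\bX_\rho=O(e^{-4\kappa\rho}).
\]
The maximum principle, applied to each component, shows that
$|\bU_\rho-\kappa\bX_r|\leq Ce^{-2\kappa r}$ for $r\leq\rho$, with $C$
independent of $\rho$. A second application gives
$|\bU_{\rho'}-\bU_\rho|\leq2Ce^{-2\kappa\rho}$ on $[0,\rho]$ for
$\rho'>\rho$. Hence $\bU_\rho$ converges to a solution
$\bW=\kappa\bX_r+O(e^{-2\kappa r})$ of (\ref{eqW}).

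This solution is unique. Indeed,
$2\kappa^2/\cH=\kappa+O(e^{-2\kappa r})$, so by the maximum principle any
solution of $\mathcal LW=0$ satisfies
$\max_{\Sigma_r}|W|\leq Ce^{\kappa(r-\rho)}\max_{\Sigma_\rho}|W|$ for
$r\leq\rho$. It therefore vanishes if it is $o(e^{\kappa r})$.

By (\ref{par}), $-\zeta\cdot\kappa\bX_r\geq ce^{-\kappa r}$ for some
$c>0$. Thus $-\zeta\cdot\bW>0$ on $\Sigma_r$ for large $r$, and then on
$\Sigma_0$ by the maximum principle. As $\zeta$ is arbitrary,
$\bW|_{r=0}$ is future-directed time-like. Passing to the limit in
(\ref{finite}) shows that $\int_{\Sigma_0}(H_0-\cH)\bW$ is
future-directed non-space-like. \qed

\end{document}
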